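# Exact convergence law of coupled Gaussian functions for Bose-Einstein condensates with attractive 1/r interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence of the method of coupled Gaussian wave packets is investigated analytically for self-trapped condensates with attractive $1/r$ interaction and non-positive scattering length. Every nodeless radial stationary state is shown to be a superposition of Gaussians with a strictly positive weight function, whose two tails are determined. We deduce that the smallest error attainable with $N$ Gaussians is $e^{-\Lambda_N/2}$, up to a power of $N$ in both directions, where $\Lambda_N=\pi^2N/W(4\pi N/e\kappa R)$. Here $W$ is the Lambert function, $-\kappa^2$ is the chemical potential, and $R$ is the distance from the origin to the nearest complex singularity of the wave function. Complex or anisotropic widths cannot improve this rate. Near every nondegenerate state, stable or unstable, the variational equations have fixed points which attain it, and their mean-field energy lies above the exact one by $N^{O(1)}e^{-\Lambda_N}$. The errors of the chemical potential and of the position of a tangent bifurcation are at most $e^{-(1-o(1))\Lambda_N}$. Since $\Lambda_N\sim\pi^2N/\ln N$, the convergence is not geometric.

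## I. Introduction

Rau, Main, and Wunner [1] developed a variational method in which the wave function of a condensate is written as a sum of $N$ Gaussians with free widths and amplitudes. Rau et al. [2] found numerically that a few Gaussians reproduce both stable and unstable solutions of the Gross-Pitaevskii equation (GPE). The aim of this paper is to prove this convergence for monopolar condensates and to determine its exact rate.

Condensates with a gravity-like $1/r$ attraction were proposed by O'Dell et al. [3]. They need no trap. At negative scattering lengths a stable and an unstable nodeless state are found, which merge in a tangent bifurcation [4]. In Table I of Ref. [2] each of the first few Gaussians added reduces the errors of both energies and of the critical scattering length by a factor of roughly 20, which suggests geometric convergence. The method was later applied to Bogoliubov spectra [5] and to bifurcations of dipolar condensates [6], and a five-Gaussian ansatz has been used for dark matter solitons [7]. The evidence for convergence in these works is numerical.

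The sharp rates known to us concern functions with a cusp or a similar singularity, for which the error behaves as $e^{-c\sqrt N}$. Estimates of this type go back to Kutzelnigg [8] and Braess [9], see also Ref. [10]. Recently Darrow [11] found the optimal constant $c$ for piecewise analytic functions. Fernández and Zuazua [12] proved the existence of minimizers of convex energies in the closure of the sums of Gaussians of a fixed width. A condensate differs from these cases in three respects. Its wave function is analytic, it is not known in closed form, and the unstable state is not a minimum of the energy.

In Sec. II the exact states are represented as continuous superpositions of Gaussians. In Sec. III matching upper and lower bounds on the error with $N$ Gaussians are derived. Both sections hold for every nodeless radial state. In Sec. IV the bounds are transferred, under a nondegeneracy condition, to the fixed points of the variational equations and to the tangent bifurcation. Conclusions are drawn in Sec. V.

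## II. Monopolar condensates

We use the scaled units of Ref. [2], write the chemical potential as $\mu=-\kappa^2<0$, and assume $\beta=-8\pi a_{\rm sc}\ge0$. The stationary GPE reads

$$
(-\Delta+\kappa^2)\psi=U[\psi]\psi,\qquad U[\psi]=V+\beta\psi^2,\qquad V(\mathbf r)=2\int\frac{\psi(\mathbf r')^2}{|\mathbf r-\mathbf r'|}\,d^3r' ,\tag{1}
$$

and the mean-field energy is

$$
E[u]=\int\left(|\nabla u|^2-\tfrac12U[u]u^2\right)d^3r .\tag{2}
$$

Let $\mathcal H$ be the space of real radial functions with finite norm $\|u\|=(\|\nabla u\|_2^2+\|u\|_2^2)^{1/2}$. A *nodeless state* is a positive solution $\psi\in\mathcal H$ of Eq. (1). Its normalization plays no role before Sec. IV.

With $g_t=e^{-tr^2}$ we consider two classes of trial functions,

$$
\mathcal G_N^+=\Big\{\sum_{k=1}^Nc_kg_{t_k}:\ c_k,t_k>0\Big\},\qquad
\mathcal G_N=\Big\{\sum_{k=1}^Nc_ke^{-\mathbf r\cdot A_k\mathbf r}\Big\}.\tag{3}
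$$

In $\mathcal G_N$ the $c_k$ are complex, and the $A_k$ are complex symmetric matrices with positive definite real part. This class contains both the spherical and the anisotropic ansatz of Ref. [2]. Widths may coincide, so sums with fewer terms are included.

For $u\in\mathcal G_N^+$ let $T_u$ be the span of all $g_{t_k}$ and $r^2g_{t_k}$. The time-dependent variational principle [1] makes the residual of the GPE orthogonal to these functions. Hence $u$ is a *fixed point* of the variational equations, with chemical potential $-\omega$, if

$$
\langle\phi\,|-\Delta u+\omega u-U[u]u\rangle=0\qquad\text{for all }\phi\in T_u .\tag{4}
$$

Positive constants $c,C$ may depend on the state, but never on $N$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The symbol $N^{O(1)}$ denotes a positive factor between $N^{-C}$ and $N^C$.

We use some standard properties of the radial equations. The functions $\psi$ and $V$ are analytic in $s=r^2$, also at $s=0$. The functions $\psi$ and $V-2\|\psi\|_2^2/r$ decay exponentially with all derivatives. Since $U\lesssim1/r$, comparison with the supersolution $r^Ce^{-\kappa r}$ at large $r$ gives

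$$
\psi(r)\le C(1+r)^Ce^{-\kappa r}.\tag{5}
$$

**Result 1.** *Let $\psi$ be a nodeless state, and let $R$ be the radius of convergence of its Taylor series at $r=0$. Then $0<R<\infty$ and*

$$
\psi(r)=\int_0^\infty m(t)\,e^{-tr^2}\,dt ,\tag{6}
$$

*where $m$ is continuous and satisfies, for all $t>0$,*

$$
(t+t^{-1})^{-C}\le m(t)\,e^{Q(t)}\le(t+t^{-1})^{C},\qquad Q(t)=R^2t+\frac{\kappa^2}{4t}.\tag{7}
$$

Cassani, Zhang, and Zhu [13] obtained a representation by a positive measure from Bernstein's theorem for a local equation in the plane. For $\beta=0$, positivity of the linearized operator at higher angular momenta was used by Lenzmann [14] to prove nondegeneracy, and by Ma [15] to prove that $\ln\psi$ is convex in $r^2$. Section II A combines these two ideas. The pointwise bounds (7), which determine the convergence rate, are derived in Secs. II B and II C.

### A. Superposition of Gaussian functions

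We first show that $\psi$ decreases. The quantity $I=\psi'^2+(V-\kappa^2)\psi^2+\beta\psi^4/2$ vanishes at infinity and obeys $I'=-4\psi'^2/r+V'\psi^2<0$. Thus $I>0$. At every zero of $\psi'$ this implies $U>\kappa^2$, and hence $\psi''<0$. Consequently $\psi'<0$ for $r>0$, and $U(0)>\kappa^2$.

Write $\psi=f(s)$ and $V=v(s)$, and define $F_k=r^k(-\partial_s)^kf$ and $P_k=r^k(-\partial_s)^kv$. For $k=0,1$ these functions are positive on $r>0$. Let $k\ge2$, and assume that all functions of lower order are non-negative. We differentiate Eq. (1) and $-\Delta V=8\pi\psi^2$ $k$ times with respect to $s$, using $\Delta=4s\partial_s^2+6\partial_s$. This gives

$$
\begin{aligned}
\Big[-\Delta+\frac{k(k+1)}{r^2}+\kappa^2-V-3\beta\psi^2\Big]F_k-\psi P_k&\ge0,\\
\Big[-\Delta+\frac{k(k+1)}{r^2}\Big]P_k-16\pi\psi F_k&\ge0,
\end{aligned}\tag{8}
$$

because the remaining terms of the Leibniz rule are products of functions of lower order. For $k=1$ both relations are equalities.

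The associated quadratic form is

$$
q_k(F,P)=\int\Big[|\nabla F|^2+\frac{|\nabla P|^2}{16\pi}+(\kappa^2-V-3\beta\psi^2)F^2-2\psi FP+\frac{k(k+1)}{r^2}\Big(F^2+\frac{P^2}{16\pi}\Big)\Big]d^3r .\tag{9}
$$

For functions with compact support in $0<r<\infty$, the equalities for $k=1$ and an integration by parts yield

$$
q_1(F,P)=\int\Big[F_1^2\Big|\nabla\frac F{F_1}\Big|^2+\frac{P_1^2}{16\pi}\Big|\nabla\frac P{P_1}\Big|^2+\psi F_1P_1\Big(\frac F{F_1}-\frac P{P_1}\Big)^2\Big]d^3r\ge0 .\tag{10}
$$

By a cutoff, $q_1\ge0$ extends to $F=\max(-F_k,0)$ and $P=\max(-P_k,0)$, which are $O(r^k)$ at the origin and $O(r^{-k-1})$ at infinity. Multiplying the two inequalities (8) by $F$ and $P/16\pi$, integrating, and adding gives $q_k(F,P)\le0$. Since $k(k+1)>2$, this forces $F=P=0$, which completes the induction.

Thus $f$ and $v$ are completely monotone. By Bernstein's theorem, $\psi=\int g_t\,dm(t)$ and $U=\int g_t\,dw(t)$ with finite positive measures on $(0,\infty)$. The measure which belongs to $U\psi$ is the convolution $h=m*w$.

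Under the heat flow $e^{\lambda\Delta}$, the Gaussian $g_\tau$ becomes $(t/\tau)^{3/2}g_t$ with $1/t=1/\tau+4\lambda$. Inserting this in $\psi=\int_0^\infty e^{-\kappa^2\lambda}e^{\lambda\Delta}(U\psi)\,d\lambda$ shows that $m$ has the density

$$
m(t)=\frac{e^{-\kappa^2/4t}}{4\sqrt t}\int_t^\infty\tau^{-3/2}e^{\kappa^2/4\tau}\,dh(\tau).\tag{11}
$$

Then $h$ also has a density, and $m$ is continuous. By Eq. (11) the supports of $m$ and $m*w$ have the same supremum, which must therefore be infinite. It follows that $\sqrt t\,e^{\kappa^2/4t}m(t)$ is *strictly positive and non-increasing*.

### B. Singularity on the imaginary axis

Let $y(\rho)=\psi(i\rho)$, $z(\rho)=V(i\rho)$, and $\Omega=z+\beta y^2$. These are power series in $\rho^2$ with non-negative coefficients, and $y=\int e^{t\rho^2}m\,dt$. For $0\le\rho<R$ they satisfy

$$
y''+\frac2\rho y'=(\Omega-\kappa^2)y,\qquad z''+\frac2\rho z'=8\pi y^2 .\tag{12}
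$$

The signs of the coefficients give $0\le y'/\rho\le y''$ and $0\le z'/\rho\le z''$. The Cauchy-Schwarz inequality gives $y'^2\le yy''$. Since $\Omega\ge\Omega(0)>\kappa^2$, we obtain

$$
y''\asymp\Omega y,\qquad(y^2)''\asymp\Omega y^2,\qquad z''\asymp y^2 .
$$

Such relations can be integrated twice from $\rho=0$, where the functions are positive and their derivatives vanish. For $\beta>0$ we have $z''\lesssim(y^2)''$, and hence $\Omega\asymp y^2$. For $\beta=0$ we have $(y^2)''\lesssim zz''\le(z^2)''$, and hence $y\lesssim z$. This in turn gives $z''\lesssim y''$, so that $\Omega=z\asymp y$.

In both cases $y\lesssim\Omega$ and $\Omega''=z''+\beta(y^2)''\asymp\Omega^2$. Multiplication by $\Omega'$ and integration give $\Omega'^2\asymp\Omega^3-\Omega(0)^3$. Therefore $-(\Omega^{-1/2})'\asymp1$ away from $\rho=0$, and $R$ is finite.

By Pringsheim's theorem $\rho=R$ is a singular point of $y$. If $\Omega$ were bounded, the solution of Eq. (12) would continue analytically through this point. Thus $\Omega\to\infty$, and $\Omega\asymp(R^2-\rho^2)^{-2}$. In terms of $d\tilde w=e^{R^2t}dw$ this reads

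$$
\int_0^\infty e^{-\epsilon t}\,d\tilde w(t)\asymp\epsilon^{-2},\qquad0<\epsilon\le R^2 .\tag{13}
$$

### C. Weights of narrow and broad Gaussians

By the monotonicity stated after Eq. (11), $m(t')\ge e^{-\kappa^2/4}m(t)$ for $t-\frac12\min(1,t^2)\le t'\le t$. Restricting the integral $f(s)=\int e^{-t's}m(t')\,dt'$ to this interval gives

$$
m(t)\le C(1+t^{-2})\,e^{ts}f(s),\qquad s>-R^2 .\tag{14}
$$

For small $t$ we choose $s=\kappa^2/4t^2$ and use Eq. (5). For large $t$ we choose $s=-R^2+1/t$, where $f(s)\lesssim t^2$ by Sec. II B. This proves the upper bound in Eq. (7). The lower bound for $t\le1$ follows directly from the same monotonicity.

It remains to bound $p(t)=e^{R^2t}m(t)$ from below for large $t$. Fix a small $\alpha>0$ and let $\epsilon\le\alpha R^2$. The upper bound in Eq. (13), applied at $\epsilon/\alpha$ and at $\epsilon/2$, shows that the ranges $t<\alpha/\epsilon$ and $t>1/(\alpha\epsilon)$ contribute at most $C(\alpha^2+e^{-1/2\alpha})\epsilon^{-2}$ to the integral. The intermediate range therefore contributes at least $c\epsilon^{-2}$. With $\vartheta=\alpha^2/2$ this means that $\tilde w([\vartheta t,t/2])\gtrsim t^2$ for large $t$.

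We now keep only $t\le\tau\le t+1$ in Eq. (11) and use $e^{R^2\tau}h(\tau)=\int p(\tau-t')\,d\tilde w(t')$. For large $t$ we obtain

$$
p(t)\ \gtrsim\ t^{-2}\,\tilde w([\vartheta t,t/2])\min_{[t/2,\,(1-\vartheta)t+1]}p\ \gtrsim\ \min_{[t/2,\,(1-\vartheta/2)t]}p .\tag{15}
$$

After $O(\ln t)$ iterations the argument of $p$ lies in a fixed compact interval, on which $p$ is positive. Each iteration costs a constant factor, so $p(t)\gtrsim t^{-C}$. This completes the proof of Result 1.

## III. Approximation with N coupled Gaussian functions

Let $W$ be the Lambert function, defined by $W(x)e^{W(x)}=x$, and put

$$
\Lambda_N=\frac{\pi^2N}{W\!\big(4\pi N/(e\kappa R)\big)},\qquad d_N=\inf_{u\in\mathcal G_N^+}\|\psi-u\| .\tag{16}
$$

**Result 2.** *For every nodeless state and all sufficiently large $N$,*

$$
N^{-C}e^{-\Lambda_N/2}\ \le\ \inf_{u\in\mathcal G_N}\|\psi-u\|_2\ \le\ d_N\ \le\ N^{C}e^{-\Lambda_N/2}.\tag{17}
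$$

Both bounds will be reduced to the size of $B^2e^{-Q}$, where $B(t)=\prod_k(t-\tau_k)/(t+\tau_k)$ is a Blaschke product with positive zeros. Such products are a classical tool in optimal quadrature [16], and so are equilibrium problems with an external field in rational approximation [17]. Darrow [11] uses the kernel $G$ below, equal-mass discretization, squared test functions, and restriction to lines for weights with power-law tails. Here the equilibrium problem is solved exactly, so that the exponent is known up to $O(\ln N)$.

### A. Optimal distribution of the widths

We substitute $t=(\kappa/2R)e^x$ and abbreviate $b=\kappa R$. If the zeros $\tau_k$ correspond to points $x_k$, then

$$
Q=b\cosh x,\qquad-\ln B^2=2\sum_kG(x-x_k),\qquad G(x)=\ln\coth\frac{|x|}2 .
$$

For a parameter $Y=b\cosh X>b$ consider the density

$$
\sigma(x)=\frac1{2\pi}\sqrt{Y^2-b^2\cosh^2x}\quad(|x|\le X),\qquad\sigma(x)=0\quad(|x|>X).\tag{18}
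$$

We claim that

$$
2\,G*\sigma+Q=L+D\tag{19}
$$

on the real axis, where $D=0$ on $[-X,X]$ and

$$
L=\int_0^{\pi/2}\!\sqrt{Y^2-b^2\cos^2\varphi}\,d\varphi,\qquad D(x)=\int_X^{|x|}\!\sqrt{b^2\cosh^2x'-Y^2}\,dx'\quad(|x|>X).\tag{20}
$$

To see this, note that the principal root $S(\zeta)=(Y^2-b^2\cosh^2\zeta)^{1/2}$ is analytic in the strip $0<\operatorname{Im}\zeta<\pi/2$. The harmonic function

$$
\operatorname{Re}\Big[\int_{i\pi/2}^\zeta iS(\zeta')\,d\zeta'-b\cosh\zeta\Big]
$$

is even in $\operatorname{Re}\zeta$. It is bounded, because $iS-b\sinh\zeta=O(e^{-\operatorname{Re}\zeta})$ for $\operatorname{Re}\zeta\to\infty$. It vanishes on the upper edge. On the real axis it equals $L+D-Q$ and has the upward derivative $-2\pi\sigma$.

The function $2\int\ln|\coth[(\zeta-x')/2]|\,\sigma(x')\,dx'$ is also bounded and harmonic, vanishes on the upper edge, and has the same upward derivative. After even reflection, the difference of the two is a bounded harmonic function in a strip with zero boundary values. It therefore vanishes, which proves Eq. (19).

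We fix $Y$ by $\int\sigma\,dx=N$. In terms of the complete elliptic integrals of modulus $k'=(1-b^2/Y^2)^{1/2}$,

$$
N=\frac Y\pi\big[\mathrm K(k')-\mathrm E(k')\big]=\frac Y\pi\ln\frac{4Y}{eb}+O\Big(\frac{\ln Y}Y\Big).\tag{21}
$$

Since $L=\pi Y/2+O(1/Y)$, inversion of Eq. (21) gives

$$
2L=\Lambda_N+o(1).\tag{22}
$$

Note that $Y$ and $e^X$ are $O(N)$.

### B. Lower bound

Let $u\in\mathcal G_N$. On the ray in direction $\mathbf n$ the error is $\mathcal E(s)=f(s)-\sum_kc_ke^{-t_ks}$, where $t_k=\mathbf n\cdot A_k\mathbf n$ has positive real part. The rational function

$$
\Theta(t)=\frac1{(1+t)^2}\prod_{k=1}^N\frac{(t-t_k)(t-t_k^*)}{(t+t_k)(t+t_k^*)}
$$

is the Laplace transform of an exponentially decaying function $\eta(s)$. On the imaginary axis $|\Theta|=(1+|t|^2)^{-1}$. Hence $|\eta|\le1/2$ and $\int|\eta|^2ds=1/4$, so that $\int|\eta|^2s^{-1/2}ds\le1$. Since $\Theta(t_k)=0$, the trial function drops out of $\int\mathcal E\eta\,ds$, and

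$$
\int_0^\infty\Theta\,m\,dt=\int_0^\infty\mathcal E\eta\,ds\le\Big(\int_0^\infty|\mathcal E|^2\sqrt s\,ds\Big)^{1/2}.\tag{23}
$$

For $t>0$ the ratio $|t-t_k|/|t+t_k|$ does not increase when $t_k$ is replaced by $|t_k|$. Thus $\Theta\ge(1+t)^{-2}B^2$, where $B$ has the zeros $\tau_k=|t_k|$.

We now show that no choice of these zeros makes $B^2e^{-Q}$ much smaller than $e^{-L}$. Mark with a hat the quantities of Sec. III A for the parameter $Y+1$, and put $\nu=\hat\sigma-\sigma$. For large $Y$ we have $0\le\nu\le\sqrt Y$ and $\int\nu\ge X/\pi\ge1$. Moreover $D\le1$ on the support of $\nu$, because $\hat X-X=O(1/Y)$.

Since $\hat D\le D$, Eq. (19) gives $2G*\nu\le\hat L-L$, with equality on the support of $\sigma$. For arbitrary points $x_1,\dots,x_N$ it follows that

$$
\int2\sum_kG(x-x_k)\,\nu\,dx\le N(\hat L-L)=\int(2G*\nu)\,\sigma\,dx=\int(2G*\sigma)\,\nu\,dx .
$$

We add $\int Q\nu\,dx$ and use Eq. (19) again. The mean of $-\ln(B^2e^{-Q})$ with respect to $\nu$ is then at most $L+1$, and Jensen's inequality yields

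$$
\int_{-\hat X}^{\hat X}B^2e^{-Q}\,dx\ge Y^{-1/2}e^{-L-1}.\tag{24}
$$

On this interval $t$ and $1/t$ are $O(N)$. By Eq. (7), the left-hand side of Eq. (23) is therefore at least $N^{-C}e^{-L}$, uniformly in $u$ and $\mathbf n$. Squaring and integrating over all directions gives the first inequality in Eq. (17).

### C. Upper bound

#### 1. Interpolation of a Gaussian

Let $B$ have $n\le N$ distinct positive zeros $\tau_j$. Let $\Gamma$ be the positively oriented boundary of the sector $\operatorname{Re}\zeta>|\zeta|/2N$. For $\zeta\in\Gamma$ and $t>0$,

$$
|B(\zeta)|^2\ge\Big(\frac{2N-1}{2N+1}\Big)^N\ge\frac13,\qquad|\zeta-t|\ge\frac{|\zeta|+t}2,\qquad\|g_\zeta\|\lesssim N^{5/4}\big(|\zeta|^{-3/4}+|\zeta|^{-1/4}\big).
$$

The last bound follows from $\|g_\zeta\|^2=(\pi/2\operatorname{Re}\zeta)^{3/2}(1+3|\zeta|^2/\operatorname{Re}\zeta)$. We define $\tilde g_t$ by

$$
g_t-\tilde g_t=\frac{B(t)^2}{2\pi i}\int_\Gamma\frac{g_\zeta\,d\zeta}{B(\zeta)^2(\zeta-t)} .
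$$

The three bounds give

$$
\|g_t-\tilde g_t\|\lesssim N^{5/4}B(t)^2\,(1+1/t).\tag{25}
$$

We evaluate the integral by residues. The pole at $\zeta=t$ contributes $g_t$, and the double poles at $\tau_j$ give $\tilde g_t=\Pi(t)/\prod_j(t+\tau_j)^2$. Here $\Pi$ is a polynomial in $t$ of degree at most $2n-1$, whose coefficients are linear combinations of $g_{\tau_j}$ and $r^2g_{\tau_j}$.

#### 2. Choice of widths and amplitudes

Take $n=N-1$. The $N$-point Gauss quadrature rule for the positive weight $m(t)/[t\prod_j(t+\tau_j)^2]$ provides $t_k>0$ and $c_k>0$ such that

$$
\sum_{k=1}^Nc_k\,\phi(t_k)=\int_0^\infty\phi\,m\,dt
$$

whenever $t\,\phi(t)\prod_j(t+\tau_j)^2$ is a polynomial of degree at most $2N-1$. This includes $\phi=\tilde g_t$, and it also includes the majorant $\phi=B^2(1+1/t)$ in Eq. (25). Therefore

$$
\Big\|\psi-\sum_kc_kg_{t_k}\Big\|\lesssim N^{5/4}\int_0^\infty B^2\,(1+1/t)\,m\,dt .\tag{26}
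$$

It remains to choose the zeros of $B$. We divide $[-X,X]$ into $N$ cells with $\int_{\rm cell}\sigma\,dx=1$, and let $x_1,\dots,x_{N-1}$ be the division points.

Fix $x$. The cell nearest to $x$ contributes at most $C\ln Y$ to $(G*\sigma)(x)$, because $\sigma\le Y$. Every other cell contributes at most $G(x-x_j)$, where $x_j$ is its endpoint closer to $x$. Each division point occurs once in this way. With Eq. (19) we obtain, for all $x$,

$$
B^2e^{-Q}\le Y^Ce^{-L-D}.\tag{27}
$$

For $|x|\ge X+1$ the function $D$ grows with slope at least $Y$, so it controls the powers of $t$ in Eqs. (7) and (26). The right-hand side of Eq. (26) is thus at most $N^Ce^{-L}$. Together with Eq. (22) this completes the proof of Result 2.

## IV. Stationary solutions of the variational equations

The method of Refs. [1, 2] does not fit a known wave function but solves Eq. (4). We now show that this equation has solutions with the accuracy of Result 2.

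Let $\|\psi\|_2=1$. We call $\psi$ *regular* if the linearized operator

$$
\mathcal L\phi=(-\Delta+\kappa^2-V-3\beta\psi^2)\phi-4\psi\int\frac{\psi(\mathbf r')\phi(\mathbf r')}{|\mathbf r-\mathbf r'|}\,d^3r'\tag{28}
$$

has no zero mode in $\mathcal H$. The implicit function theorem then gives, at fixed $\beta$, a smooth branch of solutions $\psi_\omega$ with chemical potential $-\omega$ near $-\kappa^2$. They are nodeless, since $-\omega$ remains the simple and isolated lowest eigenvalue of $-\Delta-U[\psi_\omega]$.

Let $M(\omega)=\|\psi_\omega\|_2^2$. The function $M^{-2}\psi_\omega(\mathbf r/M)$ is a normalized state with scattering length $a_{\rm sc}M^2$, and the same scaling applies to fixed points. We call a regular state *nondegenerate* if $M'(\kappa^2)\ne0$. We call it a *tangent bifurcation* if $a_{\rm sc}<0$, $M'(\kappa^2)=0$, and $M''(\kappa^2)<0$.

These conditions describe the situation found numerically along the two branches [2, 4]. We do not prove them for all scattering lengths, but nondegeneracy is known in the following cases.

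For the ground state at $a_{\rm sc}=0$, the operator $\mathcal L$ has no radial zero mode [14], and $M'\neq0$ by scaling. Both properties persist for small $|a_{\rm sc}|$. On the unstable branch, the substitution $\psi=\kappa\beta^{-1/2}q(\kappa\mathbf r)$ turns Eq. (1) for $a_{\rm sc}\to0^-$ into a small perturbation of $-\Delta q+q=q^3$. The positive solution of this equation has the same two properties [18]. Thus both states are nondegenerate for small negative scattering lengths.

### A. Mean-field energy of stable and unstable states

**Result 3.** *Let $\psi$ be a nondegenerate nodeless state. For all sufficiently large $N$ there is a normalized fixed point $u_N\in\mathcal G_N^+$, at the same scattering length, with*

$$
\|u_N-\psi\|=N^{O(1)}e^{-\Lambda_N/2},\qquad E[u_N]-E[\psi]=N^{O(1)}e^{-\Lambda_N}>0 .\tag{29}
$$

In particular the variational energy lies above the exact one also for the unstable state, as is seen in Table I of Ref. [2].

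For later use we treat two functionals at once,

$$
\mathcal F[u]=E\big[u/\|u\|_2\big]-E[\psi]+(\|u\|_2^2-1)^2\tag{30a}
$$

and

$$
\mathcal F[u]=E[u]-E[\psi]+\kappa^2(\|u\|_2^2-1).\tag{30b}
$$

Both vanish and are stationary at $\psi$. In each case the Hessian $A$ at $\psi$ is a compact perturbation of a coercive form. In case (30b) it is invertible for every regular state. In case (30a) it is invertible if also $M'\ne0$, because a zero mode would be orthogonal to $\psi$ and proportional to $\mathcal L^{-1}\psi=-\partial_\omega\psi_\omega$.

We show that for invertible $A$ and large $N$ there is $u_N\in\mathcal G_N^+$ with

$$
\mathcal F'[u_N]\,\phi=0\quad(\phi\in T_{u_N}),\qquad\|u_N-\psi\|^2\asymp\mathcal F[u_N]\asymp d_N^2 .\tag{31}
$$

In case (30a) the choice $\phi=u_N$ gives $\|u_N\|_2=1$, and the first condition becomes Eq. (4). Result 3 then follows from Result 2. The proof of Eq. (31) adapts the saddle point argument of critical point theory [19] to the space of Gaussian parameters, with constants independent of $N$.

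#### 1. Variations of the amplitudes

For a superposition $u$ of Gaussians and a continuous function $\chi$ with compact support in $(0,\infty)$, let $u^\chi$ be obtained by multiplying the weight of each $g_t$ by $\chi(t)$. The functions $\psi^\chi$ are dense in $\mathcal H$, because $m>0$ and the Gaussians span a dense subspace.

If positive Gaussian sums $u$ tend to $\psi$ in $\mathcal H$, they converge pointwise for $r>0$. By the continuity theorem for Laplace transforms their weights converge vaguely to $m\,dt$. Hence $u^\chi\to\psi^\chi$ in $\mathcal H$, whatever the number of terms.

Let $j$ be the number of negative eigenvalues of $A$. By density we can choose $e_i=\psi^{\chi_i}$, $i=1,\dots,j$, with $A(e_i,e_l)=-\delta_{il}$. The form $A$ is coercive on the $A$-orthogonal complement of these vectors. We define $\xi_i=A(u-\psi,e_i)$.

On $\mathcal G_N^+$ we use the parameters $\theta=(\ln c_k,\ln t_k)\in\mathbb R^{2N}$ and the slope $\lambda=\sum_l|\partial\mathcal F/\partial\theta_l|$. The derivative $\mathcal F'[u]u^{\chi_i}=\xi_i+o(\|u-\psi\|)$ is bounded in modulus by $C\lambda$. Together with the Taylor expansion of $\mathcal F$ this gives a radius $\delta_0$, independent of $N$, such that

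$$
c\,\|u-\psi\|^2\le\mathcal F[u]+C\min(|\xi|^2,\lambda^2)\qquad\text{for }u\in\mathcal G_N^+,\ \|u-\psi\|\le\delta_0 .\tag{32}
$$

We also need the overlap in $\mathcal H$,

$$
(g_t,g_{t'})=\pi^{3/2}\big[(t+t')^{-3/2}+6tt'(t+t')^{-5/2}\big].\tag{33}
$$

Both terms are positive, and their derivatives with respect to $\ln t$ and $\ln t'$ are bounded by multiples of the terms themselves. Along any path in parameter space we therefore have $\|\dot u\|\le C\|u\|\max_l|\dot\theta_l|$.

#### 2. Points of arbitrarily small slope

Write $d=d_N$ and choose $\bar u\in\mathcal G_N^+$ with $\|\bar u-\psi\|\le2d$. For $\mathbf y\in\mathbb R^j$ with $|\mathbf y|\le Kd$ consider the disk

$$
u(\mathbf y)=\bar u+\sum_iy_i\bar u^{\chi_i}.
$$

For $j=0$ it is a single point. For fixed $K$ and large $N$ the disk lies in $\mathcal G_N^+$, and $\|u(\mathbf y)-\psi-\sum_iy_ie_i\|\le3d$. Hence

$$
\mathcal F=-\tfrac12|\mathbf y|^2+O(d|\mathbf y|+d^2),\qquad\xi=-\mathbf y+O(d).
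$$

We fix $K$ so large that $\mathcal F\le-d^2$ and $\xi\cdot\mathbf y<0$ on the boundary. On the whole disk $\mathcal F\le C_1d^2$.

Let $Z$ be the set of parameters with $\|u-\psi\|\le\delta_0$ and $\mathcal F\le C_1d^2$. Suppose that $\lambda\ge\lambda_0>0$ on $Z$. We deform the disk with the flow

$$
\dot\theta_l=-\gamma\,\tanh\Big(\frac{4N}{\lambda_0}\frac{\partial\mathcal F}{\partial\theta_l}\Big),\qquad\gamma=\min\{1,\max(0,1+\mathcal F/d^2)\}.
$$

Since $x\tanh x\ge|x|-1$, we have $\dot{\mathcal F}\le-\gamma\lambda/2$ and $\|\dot u\|\le C\gamma$ in $Z$. The boundary of the disk does not move.

In the part of $Z$ with $\|u-\psi\|\ge\delta_0/2$, Eq. (32) gives $\lambda\gtrsim\delta_0$ for large $N$. Crossing this shell would lower $\mathcal F$ by at least $c\delta_0^2$, whereas the flow can lower it by at most $(C_1+1)d^2$. Thus all trajectories stay in $Z$, and after a finite time $\mathcal F\le0$ on the entire deformed disk.

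By Brouwer's theorem $\xi$ vanishes at some point of the deformed disk. There Eq. (32) gives $\mathcal F\ge cd^2>0$, a contradiction. Hence $\inf_Z\lambda=0$.

#### 3. Passage to a fixed point

At fixed $N$ take a sequence in $Z$ with $\lambda\to0$. By Eq. (33) each term $u^{(k)}=c_kg_{t_k}$ has norm at most $\|u\|$. Along a subsequence each $t_k$ converges in $[0,\infty]$, and the terms for which this limit is finite and nonzero converge in $\mathcal H$.

If $t_k\to0$ or $t_k\to\infty$, then $u^{(k)}\to0$ in $L^p$ for $2<p<6$. The Hölder and Hardy-Littlewood-Sobolev inequalities give $\int U[u]\,u\,u^{(k)}\to0$. The remaining part of $\mathcal F'[u]$ is a combination of $-\Delta u$ and $u$ whose coefficients are close to $2$ and $2\kappa^2$. Since all overlaps are positive,

$$
\lambda\ge\mathcal F'[u]\,u^{(k)}\ge c\|u^{(k)}\|^2-o(1).
$$

Such terms therefore vanish in the limit.

The sequence thus converges to a function $u_N\in\mathcal G_N^+$ with zero slope and $\mathcal F[u_N]\le C_1d^2$. Equation (32) gives $d^2\le\|u_N-\psi\|^2\lesssim\mathcal F[u_N]\lesssim d^2$, which proves Eq. (31) and Result 3.

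### B. Chemical potential and tangent bifurcation

The chemical potential is not stationary at $\psi$, so Eq. (29) alone bounds its error only by $N^Ce^{-\Lambda_N/2}$. For linear trial spaces a duality argument is known to improve such estimates [20]. It applies here once we know that the tangent space $T_u$ approximates $\partial_\omega\psi_\omega$.

The variational critical scattering length needs a definition, because $\mathcal G_N^+$ also contains inaccurate fixed points such as those with a single Gaussian. Let $\psi$ be a tangent bifurcation at $a_{\rm sc}^{\rm cr}$. At the corresponding $\beta$, consider all solutions $u\in\mathcal G_N^+$ of Eq. (4) with $\omega$ in a small fixed neighborhood of $\kappa^2$ and $\|u-\psi_\omega\|\le N^{C_2}e^{-\Lambda_N/2}$. Here $C_2$ is any sufficiently large constant. We define $a_{{\rm sc},N}^{\rm cr}$ as the infimum of their scattering lengths after normalization, $a_{\rm sc}^{\rm cr}\|u\|_2^4$.

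**Result 4.** *The chemical potentials $\mu_N$ of the fixed points of Result 3, and the critical scattering lengths at a tangent bifurcation, satisfy*

$$
|\mu_N-\mu|\le e^{-(1-o(1))\Lambda_N},\qquad|a_{{\rm sc},N}^{\rm cr}-a_{\rm sc}^{\rm cr}|\le e^{-(1-o(1))\Lambda_N},\tag{34}
$$

*where $\Lambda_N$ is evaluated for the respective state.*

#### 1. Accuracy of the tangent space

Fix a small $\epsilon>0$. Constants may now depend on $\epsilon$. For $\omega$ in a sufficiently small interval around $\kappa^2$, the weight function of $\psi_\omega$ obeys

$$
m_\omega\le Ce^{-(1-\epsilon)Q},\tag{35}
$$

where $Q$ still belongs to $\psi$. For $t\le1$ this follows from Eqs. (14) and (5), which hold uniformly in $\omega$. For $t\ge1$ we use Eq. (14) with $s=-(1-\epsilon/2)R^2$. At this point $f_\omega(s)$ is uniformly bounded, because the solution of Eq. (12) depends continuously on $\omega$ and on its initial values on compact subintervals of $[0,R)$.

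Let $u\in\mathcal G_N^+$ with $\|u-\psi\|\le1$, and let the zeros of $B$ be its distinct widths. Then $\tilde g_t\in T_u$ for all $t$. Equation (25), Hölder's inequality with Eqs. (7) and (35), and Eq. (23) give in turn

$$
\begin{aligned}
\operatorname{dist}(\psi_\omega,T_u)&\lesssim N^{5/4}\int B^2(1+1/t)\,m_\omega\,dt\\
&\lesssim N^{5/4}\Big(\int\frac{B^2m\,dt}{(1+t)^2}\Big)^{1-2\epsilon}\le N^{5/4}\|u-\psi\|^{1-2\epsilon}.
\end{aligned}
$$

The component of $\psi_\omega$ orthogonal to $T_u$ has $\omega$-derivatives of every order which are bounded independently of $u$. We apply to it the Landau-Kolmogorov inequality. This states that a function on a fixed interval with supremum $\alpha$ and bounded $l$th derivative has a first derivative of size $O(\alpha+\alpha^{1-1/l})$. Taking $l$ large and renaming $\epsilon$, we find

$$
\operatorname{dist}\big(\partial_\omega\psi_\omega|_{\omega=\kappa^2},\,T_u\big)\lesssim N^{5/4}\|u-\psi\|^{1-\epsilon}.\tag{36}
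$$

#### 2. Norm of a fixed point

Let $u$ solve Eq. (4), and let $\delta=\|u-\psi_\omega\|$ and $\varpi=|\omega-\kappa^2|$ be small. Denote by $\mathcal L_\omega$ the operator (28) for $\psi_\omega$. In the dual of $\mathcal H$ the residual is

$$
\mathcal R=-\Delta u+\omega u-U[u]u=\mathcal L_\omega(u-\psi_\omega)+O(\delta^2).
$$

Since $\mathcal L_\omega\partial_\omega\psi_\omega=-\psi_\omega$,

$$
\|u\|_2^2-M(\omega)=-2\langle\partial_\omega\psi_\omega|\mathcal R\rangle+O(\delta^2).
$$

The residual is $O(\delta)$ and annihilates $T_u$. Equation (36) therefore yields

$$
\big|\|u\|_2^2-M(\omega)\big|\lesssim N^{5/4}\,\delta\,(\delta+\varpi)^{1-\epsilon}.\tag{37}
$$

For the fixed points of Result 3 we have $\|u_N\|_2^2=1=M(\kappa^2)$ and $\delta,\varpi\lesssim d_N$. Because $M'\ne0$, Eq. (37) gives $|\mu_N-\mu|\lesssim N^{5/4}d_N^{2-\epsilon}$. As $\epsilon$ is arbitrary, this is the first bound in Eq. (34).

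At a tangent bifurcation we apply Eq. (31) to the functional (30b). It provides a fixed point with $\varpi=0$ and $\delta\lesssim d_N$, whose squared norm is $1+O(N^{5/4}d_N^{2-\epsilon})$ by Eq. (37). This bounds $a_{{\rm sc},N}^{\rm cr}$ from above.

Conversely, $M(\omega)\le1-c\varpi^2$. For every fixed point in the definition of $a_{{\rm sc},N}^{\rm cr}$, Eq. (37) and Young's inequality give

$$
\|u\|_2^2-1\le-c\varpi^2+CN^{5/4}\delta(\delta+\varpi)^{1-\epsilon}\le CN^{5/2}\delta^{2-2\epsilon}.
$$

This bounds $a_{{\rm sc},N}^{\rm cr}$ from below and completes the proof of Result 4.

## V. Conclusion

We have determined how fast the method of coupled Gaussians converges for self-trapped monopolar condensates with $a_{\rm sc}\le0$.

For the *wave function* the optimal error is $N^{O(1)}e^{-\Lambda_N/2}$ for every nodeless radial state. The state enters the exponent only through the dimensionless number $\kappa R$, and the leading term $\Lambda_N\sim\pi^2N/\ln N$ is the same for all states. Real spherical Gaussians with positive amplitudes achieve this rate, and concentric Gaussians with complex or anisotropic widths cannot exceed it.

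For the *stationary solutions* of the variational equations we have proved existence near every nondegenerate state, stable or unstable. An energy error $e^{-\Lambda}$ is reached with

$$
N=\frac{\Lambda}{\pi^2}\,\ln\frac{4\Lambda}{\pi e\kappa R}+O(\ln^2\Lambda)
$$

Gaussians. This number grows much more slowly than the $N\propto\Lambda^2$ needed for a wave function with a cusp. It does grow faster than linearly, so the constant gain per Gaussian suggested by the data of Ref. [2] cannot persist. For the chemical potential and the critical scattering length we have obtained upper bounds with the same leading exponent.

We have not determined the power of $N$ in the error, and we have not treated the stability eigenvalues. Dipolar condensates require a different argument, because the dipole-dipole interaction changes sign and the positivity used in Sec. II A is lost.
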